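\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\module}{\operatorname{mod}}
\newcommand{\ddim}{\operatorname{\mathbf{dim}}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\hG}{\widehat G}
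\newcommand{\hT}{\widehat T}

\begin{document}
\title{Moduli spaces of modules of gentle algebras via a restriction theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carroll and Chindris proved that every irreducible component of a moduli space of modules over an acyclic gentle algebra is a product of projective spaces. We give a short proof of this theorem. Restriction to a linear subspace of the module variety identifies semi-invariants with symmetric polynomials, and the theorem reduces to $\Sym^m(\PP^1)\cong\PP^m$. The proof uses no classification of modules, no normality theorem and no decomposition theorem for moduli spaces. It allows oriented cycles, and it extends to all special biserial algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $K$ of characteristic zero. Quivers are finite, modules are finite-dimensional, and varieties are reduced. The letter $A$ always stands for an algebra $KQ/I$ with $I$ admissible.

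King \cite{K} attached a projective moduli space $\M(A,\dd)^{ss}_\theta$ of semi-stable $A$-modules to every dimension vector $\dd$ and weight $\theta$. The purpose of this paper is to give a direct proof of the following theorem. For acyclic $A$, it is the main result of Carroll and Chindris \cite[Theorem 1]{CC}.

\begin{theorem}\label{thm-gentle}
Let $A=KQ/I$ be a gentle algebra. For all $\dd\in\ZZ_{\geq0}^{Q_0}$ and $\theta\in\ZZ^{Q_0}$, every irreducible component of $\M(A,\dd)^{ss}_\theta$ is isomorphic to a product of projective spaces.
\end{theorem}

The proof in \cite{CC} decomposes a component according to the stable composition factors of its generic module. It relies on the classification of string and band modules \cite{BR}, on homological properties of generic modules \cite{Car}, on the normality of varieties of complexes \cite{DS}, and on a decomposition theorem for moduli spaces. The shortest later argument known to us, that of \cite{CK,CCKW}, still has three substantial inputs: tameness, normality, and the decomposition theorem of Chindris and Kinser.

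Our proof needs none of these. We cover the module variety by irreducible varieties $C$, each containing a linear space $S$ of matrices with at most one non-zero entry in each row and column. This space behaves like the diagonal matrices in Chevalley's restriction theorem: the semi-invariants on $C$ are the torus semi-invariants on $S$ fixed by a finite group $W$ (Proposition \ref{prop-restriction}). The proof of this uses only Gaussian elimination, highest weights for $\GL_n$, and the sorting of a list. The torus quotient of $S$ is a product of projective lines, $W$ permutes the lines, and Theorem \ref{thm-gentle} follows.

One more step recovers the theorem of Carroll, Chindris, Kinser and Weyman \cite[Theorem 1]{CCKW}, whose original proof uses the normality of affine Schubert varieties.

\begin{theorem}\label{thm-biserial}
The conclusion of Theorem \ref{thm-gentle} holds for every special biserial algebra.
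\end{theorem}

Several of our ingredients come from earlier work, although we prove what we need of them. The splittings of Section \ref{sec-split} are the sign functions of \cite{BR,Car}. The quiver $\Gamma$ that describes $S$ is Carroll's up-and-down graph \cite{Car}, introduced to describe generic modules following Kra\'skiewicz and Weyman \cite{KW}. The multiplicity-free decomposition of $K[C]$ goes back to De Concini and Strickland \cite{DS}; see also \cite{Tan}. It was used in \cite{KW,CW} to index a basis of semi-invariants. The leading term argument is the classical one for class functions on a reductive group \cite[\S6]{St}, and a restriction theorem for cyclic quivers appears in \cite{Gan}. What we have not found in the literature is Proposition \ref{prop-restriction}, the sorting lemma behind it, and the resulting proofs of the two theorems.

Section \ref{sec-background} fixes notation, Section \ref{sec-restriction} proves the restriction theorem, and Section \ref{sec-proofs} deduces Theorems \ref{thm-gentle} and \ref{thm-biserial}.

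\section{Background}\label{sec-background}

\subsection{Module varieties and moduli spaces}
An arrow $a$ of a quiver $Q$ has tail $ta$ and head $ha$, and $ba$ means $a$ followed by $b$. Let $\module(Q,\dd)$ be the space of all tuples of linear maps $M(a):K^{\dd(ta)}\to K^{\dd(ha)}$, and let $\module(A,\dd)$ be the closed subvariety of tuples annihilated by $I$. The group $G=\prod_{x\in Q_0}\GL(\dd(x),K)$ acts on both by base change, and on functions by $(gf)(M)=f(g^{-1}M)$.

A weight $\theta\in\ZZ^{Q_0}$ gives the character $\chi_\theta(g)=\prod_x\det g(x)^{\theta(x)}$. For a closed $G$-stable subvariety $X\subseteq\module(Q,\dd)$, put
$$
\SI(X)_\theta=\{f\in K[X]\mid gf=\chi_\theta(g)f\text{ for all }g\in G\},\qquad
\M(X)^{ss}_\theta=\Proj\bigoplus_{n\geq0}\SI(X)_{n\theta}.
$$
Taking $X=\module(Q,\dd)$ and $X=\module(A,\dd)$ defines $\M(Q,\dd)^{ss}_\theta$ and $\M(A,\dd)^{ss}_\theta$. These varieties do not change when $\theta$ is replaced by a positive multiple.

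A point is \emph{$\theta$-semi-stable} if some semi-invariant of weight $n\theta$, $n>0$, is non-zero at it. Let $\pi$ be the quotient map from the semi-stable locus of $\module(Q,\dd)$ onto $\M(Q,\dd)^{ss}_\theta$. Since $G$ is linearly reductive, semi-invariants extend from $X$ to $\module(Q,\dd)$. Thus $\M(X)^{ss}_\theta$ is a closed subvariety of $\M(Q,\dd)^{ss}_\theta$, namely the image under $\pi$ of the semi-stable points of $X$.

\subsection{Highest weights}
We use the following textbook facts about a product of general linear groups, with upper unitriangular subgroup $U$. Every rational representation is a direct sum of irreducible ones. In an irreducible representation $V$, the $U$-invariants form a line, which is a weight space for the diagonal torus. Its weight, the \emph{highest weight}, is dominant, determines $V$, and exceeds all other weights of $V$ in the dominance order. The highest weight of $V^*$ is the negative of the lowest weight of $V$.

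\subsection{Gentle and special biserial algebras}\label{sec-split}
The algebra $A=KQ/I$ is \emph{special biserial} if:
\begin{enumerate}
\item[(i)] at most two arrows start, and at most two arrows end, at each vertex;
\item[(ii)] each arrow is the first arrow of at most one path of length two outside $I$, and the second arrow of at most one such path.
\end{enumerate}
It is \emph{gentle} if, in addition, $I$ is generated by paths of length two and (ii) also holds with ``inside $I$'' in place of ``outside $I$''.

Give each vertex $x$ two \emph{sides}, $x^+$ and $x^-$. A \emph{splitting} of $Q$ assigns to each arrow $a$ a side $\hat ta$ of $ta$ and a side $\hat ha$ of $ha$, in such a way that the maps $\hat t$ and $\hat h$ are both injective. It defines the ideal
$$
J=\langle ba\mid \hat ha=\hat tb\rangle\subseteq KQ.
$$

\begin{lemma}\label{lem-split}
If $A$ is special biserial, then $Q$ has a splitting with $J\subseteq I$. If $A$ is gentle, then $Q$ has a splitting with $J=I$.
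\end{lemma}

\begin{proof}
At a vertex $x$, the pairs $(a,b)$ with $ha=x=tb$ and $ba\notin I$ form a partial matching between incoming and outgoing arrows. So we can put the incoming arrows on distinct sides, and the outgoing arrows on distinct sides, with matched arrows on opposite sides. Then $J\subseteq I$.

Let $A$ be gentle and let $ba\in I$ pass through $x$. If there is a second outgoing arrow $b'$, then $b'a\notin I$. Hence $a$ and $b$ are both opposite to $b'$, and $ba\in J$. The same holds if there is a second incoming arrow. Otherwise nothing is matched at $x$, and we are free to put $a$ and $b$ on the same side.
\end{proof}

\section{Restriction of semi-invariants to a slice}\label{sec-restriction}
Fix a quiver $Q$ with a splitting, and a dimension vector $\dd$. Put $\Lambda=KQ/J$. This algebra is allowed to be infinite-dimensional.

The relations of $\Lambda$ are preserved by independent base changes on the two sides of each vertex. So the group $\hG=G\times G$, which has one general linear factor for each side, acts on $\module(\Lambda,\dd)$ by
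$$
(gM)(a)=g(\hat ha)\,M(a)\,g(\hat ta)^{-1}.
$$
The diagonal subgroup $G\subseteq\hG$ acts in the usual way.

Let $E_x$ be the standard basis of $K^{\dd(x)}$. Write $E_{x^+}$ for this set in its usual order, and $E_{x^-}$ for the same set in the \emph{reverse} order. For a side $v$ we write $g(v)$ as a matrix in the ordered basis $E_v$, and we write $M(a)$ in the ordered bases $E_{\hat ta}$ and $E_{\hat ha}$. With this convention, let $U$, $B$ and $\hT$ be the upper unitriangular, the lower triangular and the diagonal subgroups of $\hG$. Thus $\hT=T\times T$, where $T$ is the diagonal torus of $G$. A weight of $\hT$ is a family of functions $w_v:E_v\to\ZZ$, and it is dominant when each $w_v$ is weakly decreasing.

A \emph{rank sequence} is a map $r:Q_1\to\ZZ_{\geq0}$ such that $r(a)\leq\min(\dd(ta),\dd(ha))$ for all $a$, and $r(a)+r(b)\leq\dd(ha)$ whenever $\hat ha=\hat tb$. Call the first $r(a)$ elements of $E_{\hat ta}$ the \emph{tail block} of $a$, and the last $r(a)$ elements of $E_{\hat ha}$ its \emph{head block}. Each $E_v$ contains at most one block of each kind, and they are disjoint. Define
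$$
S\subseteq L\subseteq C\subseteq\module(\Lambda,\dd)
$$
as follows:
\begin{itemize}
\item $L$ consists of the $M$ for which each $M(a)$ vanishes outside its lower left $r(a)\times r(a)$ corner; these $M$ satisfy the relations because the blocks are disjoint;
\item $S$ consists of the $M\in L$ for which all these corners are antidiagonal;
\item $C=C_r$ is the closure of $\hG L$, an irreducible variety.
\end{itemize}

\begin{lemma}\label{lem-dense}
The finitely many varieties $C_r$ cover $\module(\Lambda,\dd)$. For each $r$, the set $US$ is dense in $C$.
\end{lemma}

\begin{proof}
Given $M\in\module(\Lambda,\dd)$, put $r(a)=\rk M(a)$. At a side $v=\hat ha=\hat tb$ we have $\Ima M(a)\subseteq\Ker M(b)$, where a missing arrow counts as a zero map. So $r$ is a rank sequence. Choose $g(v)$ carrying $\Ima M(a)$ to the span of the last $r(a)$ elements of $E_v$, and $\Ker M(b)$ to the span of all but the first $r(b)$. Then $gM\in L$.

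By Gaussian elimination, $UB$ is dense in $\hG$. Since $BL=L$, it follows that $UL$ is dense in $C$. Again by Gaussian elimination, a generic square matrix has the form $uDu'$, with $u,u'$ upper unitriangular and $D$ antidiagonal. Factor each corner of a generic $M\in L$ in this way. As the blocks are disjoint, the matrices $u$ and $(u')^{-1}$ for all the arrows fit together into one block diagonal element of $U$, and so $M\in US$. Hence the closure of $US$ contains $L$, and therefore $UL$.
\end{proof}

Let $\Gamma$ be the quiver with vertex set $\bigsqcup_xE_x$ which has, for each $a\in Q_1$ and $1\leq i\leq r(a)$, an arrow $(a,i)$ from the $i$-th element of $E_{\hat ta}$ to the $i$-th element from the end of $E_{\hat ha}$. We label this arrow by $a$, and we label the vertices in $E_x$ by $x$. The corresponding matrix entries $z_{a,i}$ are the coordinates on $S$. Let $W$ be the group of label-preserving automorphisms of $\Gamma$. We view it as a group of permutation matrices in $G$. It preserves $S$ and permutes the coordinates.

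A monomial $z^\mu=\prod z_{a,i}^{\mu_{a,i}}$ in $K[S]$ is a weight vector for $\hT$. At a side $v=\hat ha=\hat tb$, its weight is
\begin{equation}\label{eq-weight}
w_v=(\mu_{b,1},\ldots,\mu_{b,r(b)},\ 0,\ldots,0,\ -\mu_{a,r(a)},\ldots,-\mu_{a,1}),
\end{equation}
where the block of a missing arrow is omitted. In particular, distinct monomials have distinct weights. We call $z^\mu$ \emph{dominant} if its weight is dominant, that is, if $\mu_{a,1}\geq\dots\geq\mu_{a,r(a)}$ for all $a$. The weight space $K[S]_\theta$ of $T$ for the character $\chi_\theta$ is spanned by the monomials with
\begin{equation}\label{eq-balance}
w_{x^+}(e)+w_{x^-}(e)=\theta(x)\qquad\text{for all }x\in Q_0\text{ and }e\in E_x.
\end{equation}

\begin{lemma}\label{lem-sort}
Every $W$-orbit of monomials in $K[S]_\theta$ contains a dominant monomial.
\end{lemma}

\begin{proof}
For a function $w:E\to\ZZ$ on a finite totally ordered set, the \emph{stable sort} is the permutation $\sigma$ of $E$ that arranges the values in decreasing order and keeps ties in their original order. Explicitly, for $e<e'$,
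$$
\sigma e<\sigma e'\iff w(e)\geq w(e').
$$
This description shows:
\begin{enumerate}
\item[$(*)$] $\sigma$ is unchanged if we reverse the order of $E$ and, at the same time, replace $w$ by $k-w$ for a constant $k$.
\end{enumerate}

Let $z^\mu\in K[S]_\theta$ have weight $(w_v)$. By \eqref{eq-balance} and $(*)$, the stable sorts of $w_{x^+}$ and $w_{x^-}$ are the same permutation of $E_x$. Together these form a permutation $\sigma$ of the vertices of $\Gamma$.

In \eqref{eq-weight}, the values are non-negative on the tail block, zero in the middle, and non-positive on the head block. So $\sigma$ preserves each block and restricts to its stable sort. The arrows labelled $a$ give a bijection from the tail block of $a$ to its head block. This bijection reverses the order and negates the values, so by $(*)$ it commutes with $\sigma$. Thus $\sigma\in W$. The monomial $\sigma z^\mu$ has weight $(w_v\circ\sigma^{-1})$, which is dominant.
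\end{proof}

We can now prove the restriction theorem. The parity assumption only serves to make $\chi_\theta$ trivial on permutation matrices.

\begin{prop}\label{prop-restriction}
For every $\theta\in2\ZZ^{Q_0}$, restriction from $C$ to $S$ is an isomorphism
$$
\SI(C)_\theta\xrightarrow{\ \sim\ }(K[S]_\theta)^W.
$$
\end{prop}

\begin{proof}
The restriction of an element of $\SI(C)_\theta$ lies in $(K[S]_\theta)^W$, because $T$ and $W$ are subgroups of $G$ that preserve $S$.

We first decompose $K[C]$ under $\hG$. By Lemma \ref{lem-dense}, a highest weight vector in $K[C]$ is determined by its restriction to $S$. This restriction is a $\hT$-weight vector of dominant weight, hence a scalar multiple of a single dominant monomial. Conversely, the lower left $k\times k$ minor of $M(a)$ is $U$-invariant, and for $k\leq r(a)$ it restricts to $\pm z_{a,1}\cdots z_{a,k}$. So every dominant monomial $z^\mu$ is the restriction of a highest weight vector $h_\mu$, which is a product of such minors up to sign. Therefore
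$$
K[C]=\bigoplus_{z^\mu\text{ dominant}}V_\mu,
$$
where $V_\mu$ is the irreducible $\hG$-module generated by $h_\mu$. The elements of $V_\mu$ are homogeneous of the same degree as $z^\mu$.

Next we find the semi-invariants in $V_\mu$. Write $V_\mu=V^+\otimes V^-$, with $V^\pm$ irreducible modules for the two factors of $\hG=G\times G$. Let $(w^+,w^-)$ be the weight of $z^\mu$ for $T\times T$. In the usual ordering for $G$, the module $V^+$ has highest weight $w^+$, and $V^-$ has \emph{lowest} weight $w^-$, since the order on the minus sides was reversed. By Schur's lemma, $V_\mu$ contains a non-zero semi-invariant of weight $\theta$ if and only if $V^-\cong(V^+)^*\otimes\chi_\theta$. This is precisely condition \eqref{eq-balance}. When it holds, the semi-invariant is unique up to a scalar, and it is
$$
f_\mu=\sum_i u_i\otimes u_i^*,
$$
where $(u_i)$ is a weight basis of $V^+$ and $(u_i^*)$ is the dual basis of $V^-$. After scaling, the term in which $u_i$ has highest weight is $h_\mu$. All other terms have lower $\hT$-weight. Thus $\SI(C)_\theta$ has a basis $(f_\mu)$ indexed by the dominant monomials in $K[S]_\theta$, and
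$$
f_\mu|_S=z^\mu+(\text{a combination of monomials of the same degree and lower weight}).
$$

By this triangularity, the $f_\mu|_S$ are linearly independent. In each degree, the dimension of $(K[S]_\theta)^W$ is the number of $W$-orbits of monomials in $K[S]_\theta$. By Lemma \ref{lem-sort}, this is at most the number of $f_\mu$ of that degree. So the $f_\mu|_S$ form a basis of $(K[S]_\theta)^W$.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

\subsection{Gentle algebras}
We keep the notation of Section \ref{sec-restriction}. Since blocks are disjoint, a vertex of $\Gamma$ meets at most one end of an arrow on each of its two sides. So every connected component of $\Gamma$ is, as an undirected graph, a path or a cycle. A single vertex counts as a path and a loop counts as a cycle. Group the components into classes under label-preserving isomorphism, and let $m_1,\ldots,m_s$ be the sizes of the classes. We write $\Sym^m(Y)=Y^m/\mathfrak S_m$. By the fundamental theorem on symmetric polynomials, $\Sym^m(\PP^1)\cong\PP^m$ and $\Sym^m(\Aff^1)\cong\Aff^m$.

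\begin{prop}\label{prop-product}
If $\M(C)^{ss}_\theta$ is non-empty, then
$$
\M(C)^{ss}_\theta\cong\Sym^{m_1}(Y_1)\times\dots\times\Sym^{m_s}(Y_s).
$$
Here $Y_j=\Aff^1$ if the $j$-th class consists of oriented cycles, and otherwise $Y_j$ is a point or $\PP^1$.
\end{prop}

\begin{proof}
Replace $\theta$ by a positive multiple which is even and satisfies $\SI(C)_\theta\neq0$. By Proposition \ref{prop-restriction}, we have $K[S]_\theta\neq0$ and
$$
\M(C)^{ss}_\theta\cong\Big(\Proj\bigoplus_{n\geq0}K[S]_{n\theta}\Big)\Big/W.
$$
Condition \eqref{eq-balance} for $n\theta$ says that, at each vertex of $\Gamma$ labelled $x$, the sum of the outgoing exponents minus the sum of the incoming exponents is $n\theta(x)$. This is a separate linear system on each component $c$ of $\Gamma$. Let $R_{c,n}$ be the span of the monomials in the arrows of $c$ that solve it. Then $K[S]_{n\theta}=\bigotimes_cR_{c,n}$. We compute $Y_c=\Proj\bigoplus_nR_{c,n}$, starting from a monomial $p=z^\mu\in R_{c,1}$.

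If $c$ is a path, the homogeneous system has only the zero solution. So $R_{c,n}=Kp^n$, and $Y_c$ is a point.

If $c$ is a cycle, travel around it in the direction of one of its arrows. Let $\epsilon$ be $1$ on the forward arrows and $-1$ on the backward arrows, and let $y$ be the Laurent monomial $z^\epsilon$. The integer solutions of the homogeneous system are the multiples of $\epsilon$. Dividing $p$ by a power of $y$, we may assume that $\mu$ vanishes on some forward arrow. If there is no backward arrow, then $R_{c,n}=p^nK[y]$ and $Y_c=\Aff^1$. Otherwise, let $\ell$ be the least value of $\mu$ on a backward arrow. Then
$$
R_{c,n}=p^n\cdot\operatorname{span}\{1,y,\ldots,y^{n\ell}\}.
$$
So $Y_c$ is a point if $\ell=0$, and it is $\PP^1$, in its $\ell$-th Veronese embedding, if $\ell>0$.

By the Segre embedding, $\Proj\bigoplus_nK[S]_{n\theta}=\prod_cY_c$. It remains to describe the action of $W$. A label-preserving automorphism of a cycle $c$ is a rotation. Indeed, a reflection would either reverse an arrow or exchange the two arrow ends at a vertex, and these ends lie on different sides. A rotation fixes $y$. It therefore permutes the monomials $p^ny^k$ of $R_{c,n}$ preserving the order of the exponents $k$, so it fixes all of them. Hence isomorphic components have canonically isomorphic $Y_c$, and $W$ acts on $\prod_cY_c=\prod_jY_j^{m_j}$ through its quotient $\prod_j\mathfrak S_{m_j}$, by permuting the factors.
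\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gentle}]
By Lemma \ref{lem-split}, we may take $\Lambda=A$. By Lemma \ref{lem-dense}, $\M(A,\dd)^{ss}_\theta$ is the union of the finitely many closed subvarieties $\M(C_r)^{ss}_\theta$, each of which is irreducible or empty. So every irreducible component is one of them.

The quiver $\Gamma$ has no oriented cycle. This is clear if $Q$ is acyclic. In general, consecutive arrows of such a cycle would meet on opposite sides. Their labels would then form a cycle in $Q$ with no power in $J$, contrary to $\dim_KA<\infty$. Proposition \ref{prop-product} now shows that each non-empty $\M(C_r)^{ss}_\theta$ is a product of projective spaces.
\end{proof}

\begin{example}
Take the Kronecker quiver with arrows $a,b:1\to2$, split as $a:1^+\to2^-$ and $b:1^-\to2^+$. Let $\dd=(m,m)$, $r=(m,m)$ and $\theta=(1,-1)$. In the standard bases, $S$ is the space of pairs of diagonal matrices. The quiver $\Gamma$ consists of $m$ isomorphic cycles of length two, $W=\mathfrak S_m$, and the moduli space is $(\PP^1)^m/\mathfrak S_m\cong\PP^m$.
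\end{example}

\subsection{Special biserial algebras}
Here we also use the following results of King \cite[\S\S3--4]{K}. A representation $M$ of $Q$ is $\theta$-semi-stable if and only if $\theta\cdot\ddim M=0$ and $\theta\cdot\ddim N\leq0$ for all subrepresentations $N$. The semi-stable representations form an abelian category of finite length. If $\gr_\theta(M)$ denotes the direct sum of the composition factors of $M$ in this category, then the fibres of $\pi$ are the sets on which $\gr_\theta$ is constant up to isomorphism, and $\gr_\theta(M)$ lies in the orbit closure of $M$. Consequently
\begin{equation}\label{eq-gr}
\pi(M)\in\M(A,\dd)^{ss}_\theta\iff\gr_\theta(M)\text{ is an $A$-module}.
\end{equation}
Moreover, $\M(A,\dd)^{ss}_\theta$ is projective, because $A$ is finite-dimensional.

\begin{proof}[Proof of Theorem \ref{thm-biserial}]
Choose a splitting with $J\subseteq I$, and let $X$ be an irreducible component of $\M(A,\dd)^{ss}_\theta$. By Lemma \ref{lem-dense}, $X$ lies in $\M(C)^{ss}_\theta$ for some $C=C_r\subseteq\module(\Lambda,\dd)$. So $X$ is an irreducible component of $\M(C)^{ss}_\theta\cap\M(A,\dd)^{ss}_\theta$. We compute this intersection using the quotient map $q:\prod_cY_c\to\M(C)^{ss}_\theta$ from the proof of Proposition \ref{prop-product}.

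We have $S=\prod_cS_c$, where $S_c\subseteq\module(Q,\dd_c)$ has the arrows of $c$ as coordinates and $\dd_c$ counts the vertices of $c$ by label. By construction, $Y_c$ is the GIT quotient of $S_c$ by the diagonal torus. So any point $\xi=(\xi_c)$ of $\prod_cY_c$ is represented by some $M=\bigoplus_cM_c$ with $M_c\in S_c$. Since $q$ is induced by restriction of semi-invariants, $M$ is $\theta$-semi-stable and $q(\xi)=\pi(M)$. The summands $M_c$ are then semi-stable too. Thus restriction of semi-invariants to $S_c$ gives a morphism $Y_c\to\M(Q,\dd_c)^{ss}_\theta$, $\xi_c\mapsto\pi(M_c)$, defined on all of $Y_c$.

Let $Z_c\subseteq Y_c$ be the preimage of $\M(A,\dd_c)^{ss}_\theta$. It is closed, so it is either finite or equal to $Y_c$. It depends only on the class $j$ of $c$, so we may call it $Z_j$. Since $\gr_\theta(M)\cong\bigoplus_c\gr_\theta(M_c)$, the equivalence \eqref{eq-gr} shows that $q(\xi)\in\M(A,\dd)^{ss}_\theta$ exactly when $\xi_c\in Z_c$ for all $c$. Hence
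$$
\M(C)^{ss}_\theta\cap\M(A,\dd)^{ss}_\theta\cong\prod_j\Sym^{m_j}(Z_j).
$$
Each factor is a finite set, $\PP^{m_j}$ or $\Aff^{m_j}$. So $X$ is a product of projective and affine spaces. As $X$ is projective, no affine space of positive dimension occurs.
\end{proof}

\begin{remark}
Theorem 2 of \cite{CC} concerns a single wild algebra $A$, with arrows $\alpha:2\to1$, $\beta:3\to2$, $3\to1$, $4\to3$, $5\to3$ and the relation $\alpha\beta=0$. It states that $\M(C)^{ss}_\theta$ is a projective space for every irreducible component $C$ of $\module(A,\dd)$ that has a semi-stable point. This reduces directly to quivers without relations. Let $M$ be a semi-stable $A$-module.

If $\theta(2)\geq0$, then the submodule $N=\Ker M(\alpha)$, supported at $2$, has $\theta\cdot\ddim N=0$. So $\pi(M)=\pi(N\oplus M/N)$, and $\beta$ acts as zero on $N\oplus M/N$. Thus $\M(A,\dd)^{ss}_\theta$ is a moduli space for a Dynkin quiver of type $\mathbb D_5$. It is a point, since there is a dense orbit.

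If $\theta(2)<0$, then semi-stability forces $M(\beta)$ to be surjective, so $M(\alpha)=0$. The semi-stable locus is then that of a quiver of type $\widetilde{\mathbb D}_4$. It is open and irreducible, so it lies in $C$. Finally, every non-empty moduli space of an acyclic extended Dynkin quiver is a projective space; see \cite[Theorem 3.1]{Dom}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BR} M.~C.~R. Butler and C.~M. Ringel, \emph{Auslander--Reiten sequences with few middle terms and applications to string algebras}, Comm. Algebra \textbf{15} (1987), 145--179.

\bibitem{Car} A.~T. Carroll, \emph{Generic modules for gentle string algebras}, arXiv:1111.5064.

\bibitem{CC} A.~T. Carroll and C. Chindris, \emph{Moduli spaces of modules of Schur-tame algebras}, Algebr. Represent. Theory \textbf{18} (2015); arXiv:1407.7775.

\bibitem{CCKW} A.~T. Carroll, C. Chindris, R. Kinser and J. Weyman, \emph{Moduli spaces of representations of special biserial algebras}, Int. Math. Res. Not. (2020); arXiv:1706.07022.

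\bibitem{CW} A.~T. Carroll and J. Weyman, \emph{Semi-invariants for gentle string algebras}, arXiv:1106.0774.

\bibitem{CK} C. Chindris and R. Kinser, \emph{Decomposing moduli of representations of finite-dimensional algebras}, Math. Ann. \textbf{372} (2018); arXiv:1705.10255.

\bibitem{DS} C. De Concini and E. Strickland, \emph{On the variety of complexes}, Adv. Math. \textbf{41} (1981), 57--77.

\bibitem{Dom} M. Domokos, \emph{On singularities of quiver moduli}, Glasg. Math. J. \textbf{53} (2011); arXiv:0903.4139.

\bibitem{Gan} W.~L. Gan, \emph{Chevalley restriction theorem for the cyclic quiver}, arXiv:math/0405103.

\bibitem{K} A.~D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem{KW} W. Kra\'skiewicz and J. Weyman, \emph{Generic decompositions and semi-invariants for string algebras}, arXiv:1103.5415.

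\bibitem{St} R. Steinberg, \emph{Regular elements of semisimple algebraic groups}, Publ. Math. IH\'ES \textbf{25} (1965), 49--80.

\bibitem{Tan} R. Tange, \emph{On embeddings of certain spherical homogeneous spaces in prime characteristic}, arXiv:1101.3938.

\end{thebibliography}
\end{document}
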